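\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\A{{\mathcal A}}
\newcommand\B{{\mathcal B}}
\newcommand\Cg{{\mathcal C}_G}
\newcommand\Hh{{\mathcal H}}
\newcommand\Nn{{\mathcal N}}
\newcommand\Y{{\mathcal Y}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The shortest recurrence relations of Laguerre type polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laguerre type polynomials are Casoratian combinations of consecutive Laguerre polynomials $L_n^\alpha$, built from auxiliary polynomials whose degrees form a finite set $G$. Dur\'an and de la Iglesia proved that they satisfy higher-order recurrence relations and found those with three terms. For every real $\alpha$ and every $G$ we determine all the possible lengths $2s+1$ of the shortest recurrence relation: $s$ runs over a full interval of integers, and both endpoints are explicit. The upper endpoint is the optimal general bound and is attained generically. We also describe the algebra of recurrence relations of each family, and classify the families that satisfy a recurrence relation with a prescribed eigenvalue.
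\end{abstract}

\keywords{Bispectral polynomials; recurrence relations; Laguerre polynomials; Krall polynomials; hook lengths}
\subjclass[2020]{42C05, 33C45, 33E30}
\maketitle

\section{Introduction and results}

In the terminology that originates with Duistermaat and Gr\"unbaum \cite{DG}, a sequence of polynomials $(q_n)_n$, $\deg q_n=n$, is bispectral when it consists of eigenfunctions of a differential operator in $x$ and also satisfies a recurrence relation
\begin{equation}\label{rec}
Q(x)q_n(x)=\sum_{j=-s}^{s}\gamma_{n,j}q_{n+j}(x),\qquad n\ge0,
\end{equation}
where $Q$ is a nonconstant polynomial and $q_n=0$ for $n<0$. The case $Q(x)=x$, $s=1$, contains the classical families and the Krall polynomials (see \cite{GHH,Il} for the Krall--Laguerre ones). This case has recently been classified by Castillo and Shapiro \cite{CS}, and Castillo \cite{Ca} has treated $Q(x)=x$ with any fixed number of terms. Here we consider a class of sequences for which $Q$ usually must have higher degree, and we find out how high.

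Let $\alpha\in\RR$, let $G=\{g_1<\dots<g_m\}$ be a nonempty set of positive integers, and put $N=\max G$. Take real polynomials $R_g$, $g\in G$, with $\deg R_g=g$ and
\begin{equation}\label{adm}
\Omega(n)=\det\big(R_{g_l}(n-j)\big)_{l,j=1}^m\ne0,\qquad n=0,1,2,\dots
\end{equation}
The associated \emph{Laguerre type polynomials} are
\begin{equation}\label{qn}
q_n(x)=\begin{vmatrix}
L_n^\alpha(x)&L_{n-1}^\alpha(x)&\cdots&L_{n-m}^\alpha(x)\\
R_{g_1}(n)&R_{g_1}(n-1)&\cdots&R_{g_1}(n-m)\\
\vdots&\vdots&&\vdots\\
R_{g_m}(n)&R_{g_m}(n-1)&\cdots&R_{g_m}(n-m)
\end{vmatrix}.
\end{equation}
We call $(q_n)_n$ a \emph{family with data} $(\alpha,G)$. Each family consists of eigenfunctions of a differential operator \cite{DI1}. The polynomials $Q$ for which \eqref{rec} holds with some $s$ form, together with the constants, an algebra $\A(q)$. We write $s(q)$ for the least positive degree in $\A(q)$. As we shall see, the shortest recurrence relation of the family has $2s(q)+1$ terms.

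Dur\'an and de la Iglesia \cite{DI} proved that these families are bispectral, with
\begin{equation}\label{old}
s(q)\le\begin{cases}N+1,&\alpha\ne N,N-1,N-2,\dots,\\
\max\{m,\alpha,N-\alpha+1\},&\alpha=1,\dots,N.\end{cases}
\end{equation}
For these values of $\alpha$ they showed that $s(q)=1$ only for the Krall--Laguerre polynomials and a degenerate version of them. In the first case of \eqref{old} they computed $\A(q)$ when $G$ consists of consecutive integers. They also found by computer two examples with recurrences shorter than \eqref{old}, and proposed a description of $\A(q)$ for each. Analogous results for Jacobi type polynomials are in \cite{DIJ}, and the corresponding algebras for Charlier and Meixner type polynomials are characterized in \cite{Du,DR}.

We determine the exact range of $s(q)$ for all $\alpha$ and $G$. Call $\alpha$ \emph{special} if $\alpha\in\{1,\dots,N\}$. A pair of integers $(a,b)$, $0\le a<b\le N$, is \emph{split} if $\alpha$ is special and $a<\alpha\le b$. Its \emph{length} is
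\[
\ell(a,b)=\begin{cases}\max\{\alpha-1-a,\;b-\alpha\},&\text{if $(a,b)$ is split},\\ b-a,&\text{otherwise}.\end{cases}
\]
Put
\[
\Hh=\{(h,g):g\in G,\ h\notin G,\ 0\le h<g\},\qquad
\eta_k=\#\{(h,g)\in\Hh:\ell(h,g)\ge k\}.
\]
When $\alpha$ is not special, the lengths of the pairs in $\Hh$ are the hook lengths of the partition with parts $g_i-i+1$. A positive integer $u$ is \emph{allowed} if it satisfies the following two conditions.
\begin{itemize}
\item[(A1)] No nonsplit pair in $\Hh$ has length $u$.
\item[(A2)] If $\alpha$ is special, then either $\mu_p\ge\nu_p$ for all $p\ge1$ or $\mu_p\le\nu_p$ for all $p\ge1$, where
\begin{align*}
\mu_p&=\#\{h\ge0:h\notin G,\ \alpha-pu\le h<\alpha-(p-1)u\},\\
\nu_p&=\#\{g\in G:\alpha+(p-1)u\le g<\alpha+pu\}.
\end{align*}
\end{itemize}
Every $u>N$ is allowed. Finally, let
\begin{equation}\label{ends}
s_{\min}=\min\{u:\ u\text{ is allowed}\},\qquad s_{\max}=\min_{k\ge1}\,(k+\eta_k).
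\end{equation}

\begin{theorem}\label{main}
Let $\alpha$ be any real number and $G$ any nonempty finite set of positive integers.
\begin{enumerate}
\item The values of $s(q)$ on the families with data $(\alpha,G)$ are exactly
\[
s_{\min},\ s_{\min}+1,\ \dots,\ s_{\max}.
\]
\item If the coefficients of the $R_g$ lie outside a certain proper algebraic set, then $s(q)=s_{\max}$, and $\A(q)$ has a basis formed by $1$ and polynomials $x^k+p_k(x)$, $k\ge s_{\max}$, with $\deg p_k<s_{\max}$.
\item A nonconstant $Q\in\RR[x]$ belongs to $\A(q)$ for some family with data $(\alpha,G)$ if and only if the multiplicity of $0$ as a zero of $Q-Q(0)$ is allowed.
\end{enumerate}
\end{theorem}

Thus $s_{\max}$ is the optimal replacement for \eqref{old}, and it can be about half as large. For nonspecial $\alpha$ and $G=\{1,\dots,a,2a+1\}$ we get $s_{\min}=a+1$ and $s_{\max}=a+2$, whereas \eqref{old} gives $2a+2$. The interval can also be long: for nonspecial $\alpha$ and $G=\{1,3,\dots,2m-1\}$, $m\ge2$, it is $\{2,\dots,2m-1\}$. In the two examples of \cite{DI}, namely $G=\{1,2,5\}$ with $\alpha$ nonspecial and $G=\{1,2,4\}$ with $\alpha=1$, we get $s_{\max}=4$ and $s_{\max}=3$. Recurrences as short as those observed there therefore exist for every choice of the $R_g$.

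The paper is organized as follows. Section 2 fixes the notation. In Section 3 we identify $\A(q)$ with the stabilizer of the span of the $R_g$ and confirm the two descriptions proposed in \cite{DI}. This step is a discrete version of a standard principle for Darboux transformations (see Wilson \cite{Wi}, and \cite{KM} for its use with exceptional Hermite polynomials). The main work comes after it. In Section 4 we prove that $s_{\max}$ is an upper bound and the generic value. In Section 5 we parametrize the families with a prescribed eigenvalue $Q$. This extends the three-term classification of \cite{DI} to any number of terms and gives the lower bound. We also show there which algebras occur. In Section 6 we prove that no intermediate value is omitted.

\section{Preliminaries}

The parameter $\alpha$ is always real, but it will be useful to let the $R_g$ have complex coefficients. Consider the difference operator
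\[
(Tf)(n)=-(n+1)f(n+1)+(2n+\alpha+1)f(n)-(n+\alpha)f(n-1).
\]
The three-term recurrence relation of the Laguerre polynomials says that $n\mapsto L_n^\alpha(x)$ is an eigenfunction of $T$ with eigenvalue $x$. Let $E$ be the space of complex polynomials in $n$ of degree at most $N$, with basis $e_l(n)=\binom{n+l}{l}$, $0\le l\le N$, and put $e_l=0$ for $l<0$. From $e_l(n)-e_l(n-1)=e_{l-1}(n)$ and $(n+1)e_{l-1}(n+1)=(n+l)e_{l-1}(n)$ we obtain
\begin{equation}\label{Te}
Te_l=(\alpha-l)e_{l-1},\qquad T^ke_l=(\alpha-l)_k\,e_{l-k},
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. For $1\le k\le l$, the number $(\alpha-l)_k$ vanishes exactly when $(l-k,l)$ is split. If $\alpha$ is special, set
\[
E_1=\spn\{e_0,\dots,e_{\alpha-1}\},\qquad E_2=\spn\{e_\alpha,\dots,e_N\}.
\]
Otherwise set $E_1=E$ and $E_2=0$. On each nonzero $E_i$ the operator $T$ is nilpotent with a single Jordan block.

Operators on $E$ are identified with their matrices in the basis $(e_l)$, so that $Xe_b=\sum_aX_{a,b}e_a$. By \emph{triangular} we mean invertible and upper triangular, that is, degree preserving.

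Let $\Cg$ be the set of subspaces $V\subset E$ having a basis with degrees $g_1,\dots,g_m$. Each of them has a unique basis of the form
\[
e_g+\sum_{h:(h,g)\in\Hh}W_{h,g}\,e_h,\qquad g\in G,
\]
and this identifies $\Cg$ with $\CC^{\Hh}$. Equivalently, $V=(I+W)V^0$, where $V^0=\spn\{e_g:g\in G\}$ and the matrix $W$ is supported on $\Hh$. We call $V$ \emph{real} if $W$ is real, and \emph{admissible} if a basis of $V$ satisfies \eqref{adm}. Up to a constant factor, the families with data $(\alpha,G)$ correspond to the real admissible spaces $V=\spn\{R_g\}$.

For the basis above, $\Omega$ is a polynomial of degree $\sum_{g\in G}g-\binom m2$ whose leading coefficient does not depend on $W$. Its zeros are therefore locally bounded as $W$ varies, and so \emph{the admissible spaces form an open subset of} $\Cg$.

For $V\in\Cg$ define
\[
\A(V)=\{Q\in\CC[x]:Q(T)V\subset V\},
\]
and let $s(V)$ be the least positive degree in this algebra. If $V$ is real, $\A(V)$ is spanned by its real elements.

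\begin{lemma}\label{mat}
Let $V=UV^0$ with $U$ triangular, and let $X=U^{-1}TU$. Denote by $M(U)$ the matrix with rows indexed by $(h,g)\in\Hh$, columns indexed by $k\ge1$, and entries $(X^k)_{h,g}$. Then $\sum_k\sigma_kx^k\in\A(V)$ if and only if $(\sigma_k)_{k\ge1}\in\ker M(U)$. Moreover, $(X^k)_{h,g}=0$ for $k>\ell(h,g)$.
\end{lemma}

\begin{proof}
The inclusion $Q(T)V\subset V$ is equivalent to $Q(X)V^0\subset V^0$, which gives the first assertion. For the second, write
\[
(X^k)_{h,g}=\sum_{h\le a\le g-k}(U^{-1})_{h,a}\,(T^k)_{a,a+k}\,U_{a+k,g}.
\]
A nonzero term requires that $k\le g-h$ and that $(a,a+k)$ be nonsplit. If $(h,g)$ is split, this forces $a+k\le\alpha-1$ or $a\ge\alpha$, and hence $k\le\alpha-1-h$ or $k\le g-\alpha$.
\end{proof}

We need a second description of $V\in\Cg$. Let $V_1=V\cap E_1$ and let $V_2$ be the projection of $V$ on $E_2$. There is a unique linear map $\phi:V_2\to E_1/V_1$ with
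\[
V=\{f_1+f_2:\ f_1\in E_1,\ f_2\in V_2,\ f_1+V_1=\phi f_2\}.
\]
We call $(V_1,V_2,\phi)$ the \emph{triple} of $V$. Replacing $\phi$ by any other linear map gives again an element of $\Cg$. Clearly
\begin{equation}\label{triple}
Q\in\A(V)\iff Q(T)V_1\subset V_1,\quad Q(T)V_2\subset V_2,\quad Q(T)\phi=\phi\,Q(T).
\end{equation}

Finally, recall that a nilpotent operator $S$ on a space $Z$ has
\begin{equation}\label{jordan}
\dim(\ker S\cap S^{p-1}Z)=\dim(S^{p-1}Z/S^pZ)
\end{equation}
Jordan blocks of size at least $p$. This number does not increase when $Z$ is replaced by an invariant subspace or by a quotient.

\section{Recurrence relations}

The necessity of condition (c) below is implicit in the proofs of \cite[Theorems 4.2 and 5.5]{DI}, where the polynomials $Q(T)R_g$ appear in expanded form.

\begin{theorem}\label{alg}
Let $(q_n)_n$ be a family with data $(\alpha,G)$ and let $V=\spn\{R_g\}$. For $Q\in\RR[x]$ of degree $s$ and leading coefficient $\sigma$, the following are equivalent.
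\begin{itemize}
\item[(a)] For some $r$ and all large $n$, $Qq_n\in\spn\{q_{n-r},\dots,q_{n+r}\}$.
\item[(b)] The relation \eqref{rec} holds for all $n\ge0$.
\item[(c)] $Q(T)V\subset V$.
\end{itemize}
In that case
\begin{equation}\label{gam}
\gamma_{n,s}=(-1)^s\sigma\,(n+1)_s\frac{\Omega(n)}{\Omega(n+s)},\qquad
\gamma_{n,-s}=(-1)^s\sigma\,(n-s+\alpha-m+1)_s\frac{\Omega(n+1)}{\Omega(n-s+1)},
\end{equation}
the second formula for $n\ge s$. In particular $\A(q)=\A(V)\cap\RR[x]$ and $s(q)=s(V)$.
\end{theorem}

\begin{proof}
Let $(Pf)(n)$ be the determinant \eqref{qn} with first row $f(n),\dots,f(n-m)$. The difference operator $P$ annihilates $V$. The coefficients of $f(n)$ and $f(n-m)$ in it are $\Omega(n)$ and $(-1)^m\Omega(n+1)$.

Clearly (b) implies (a). Assume (a), take $R\in V$, and define a linear functional by $\lambda(L_n^\alpha)=R(n)$, $n\ge0$. For large $n$ we have $\lambda(q_n)=(PR)(n)=0$, and therefore
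\[
(PQ(T)R)(n)=\lambda(Qq_n)=0.
\]
By \eqref{adm}, the solutions of $Pf=0$ on a half-line of large integers form a space of dimension $m$, so they are the restrictions of the elements of $V$. As $Q(T)R$ is a polynomial, it lies in $V$.

Assume (c). For $n<s$ there is nothing to prove, because $q_0,\dots,q_{n+s}$ is a basis of the polynomials of degree at most $n+s$. Fix $n\ge s$ and consider the functions $f$ on the $2s+m+1$ points $n-s-m,\dots,n+s$. By \eqref{adm}, the restriction of $V$ to these points has dimension $m$, and the $2s+1$ linear forms $f\mapsto(Pf)(n+j)$, $|j|\le s$, are independent. Hence these forms span the annihilator of $V$. The form $f\mapsto(PQ(T)f)(n)$ belongs to this annihilator, so
\[
(PQ(T)f)(n)=\sum_{j=-s}^s\gamma_{n,j}(Pf)(n+j)
\]
for all $f$. The choice $f(k)=L_k^\alpha(x)$ gives \eqref{rec}. Comparing the coefficients of $f(n-s-m)$ gives $\gamma_{n,-s}$, and comparing leading coefficients in \eqref{rec} gives $\gamma_{n,s}$.
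\end{proof}

In \cite{DI} the extreme coefficients of a recurrence relation are required to be nonzero. By \eqref{gam} this is automatic unless $\alpha$ is an integer smaller than $m$. In that case $\gamma_{n,-s}$ vanishes at finitely many $n$ for every nonconstant $Q$, which is why we have not imposed the requirement.

\begin{remark}
Theorem \ref{alg} settles the two examples of \cite{DI}. Write $Q=\sum\sigma_kx^k$.

In \cite[Remark 4.5]{DI}, $\alpha$ is nonspecial and $V$ is spanned by $n-1$, $n^2+1$ and
\[
R_5=n^5+n^4+n^3+1=120e_5-336e_4+336e_3+\cdots.
\]
Since $3,4\notin G$, the condition $Q(T)R_5\in V$ forces $\sigma_1=\sigma_2=0$, and then the other two generators impose nothing. Modulo $V$ we have $e_1\equiv e_2\equiv2e_0$, so by \eqref{Te} the only remaining condition is
\[
4(\alpha^2-9\alpha-1)\sigma_3+4(\alpha-2)(\alpha-4)(\alpha+9)\sigma_4=5(\alpha-1)(\alpha-2)(\alpha-4)(\alpha-5)\sigma_5.
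\]

At the end of \cite[Section 5]{DI}, $\alpha=1$ and $V$ is spanned by $n+2$, $n^2$ and $R_4=n^4+1=24e_4-60e_3+\cdots$. Now $e_1\equiv-e_0$ and $e_2\equiv-2e_0$, so $T^2R_4\equiv-168e_0$ and $T^3R_4\equiv144e_0$. The conditions are $\sigma_1=0$ and $7\sigma_2=6\sigma_3$.

Both answers agree with the descriptions suggested in \cite{DI} on computational evidence.
\end{remark}

\section{The upper bound}

\begin{theorem}\label{upper}
Every $V\in\Cg$ satisfies $s(V)\le s_{\max}$. Outside a proper algebraic subset of $\Cg$ equality holds, and $\A(V)$ has a basis as in Theorem \ref{main}(2).
\end{theorem}

The inequality comes from the pattern of zeros in Lemma \ref{mat}. For equality we must show that this pattern is the only general source of linear dependence among the columns, a question similar to the sufficiency of the P\'olya condition in Birkhoff interpolation. We use a degeneration in which one term of a determinant dominates.

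\begin{lemma}\label{dom}
For $r=1,\dots,d$, let $\ell_r\ge r$ be integers and let $\theta_r$ be distinct real numbers. Let $a_{r,k}(t)$ be functions that vanish for $k>\ell_r$ and satisfy $a_{r,k}(t)\sim\pm t^{v_r(k)}$ as $t\to+\infty$ for $1\le k\le\ell_r$. Assume that
\begin{equation}\label{slope}
v_r(k)-v_r(k+1)=\theta_r+k,\qquad1\le k<\ell_r.
\end{equation}
Then $\det(a_{r,k}(t))_{r,k=1}^d\ne0$ for large $t$.
\end{lemma}

\begin{proof}
We have $v_r(k)=c_r-k\theta_r-\binom k2$ for some constants $c_r$. The nonzero terms of the determinant correspond to the permutations $r\mapsto k(r)$ with $k(r)\le\ell_r$, and the identity is one of them. The exponent of such a term is a constant minus $\sum_rk(r)\theta_r$. It suffices to show that this sum has a unique minimizer.

Take a minimizer, and suppose that the rows receiving the columns greater than $k$ are known. Among the other rows with $\ell_r\ge k$, let $r_0$ be the one with least $\theta_r$. If column $k$ went to a row $r_1\ne r_0$, then $k(r_0)<k$. Exchanging the columns of $r_0$ and $r_1$ would respect the constraints and decrease the sum. So $k(r_0)=k$, and the minimizer is determined by descending induction on $k$.
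\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{mat}, the columns of $M(U)$ with index at least $k$ are supported on $\eta_k$ rows. Hence the rank of $M(U)$ is at most $k-1+\eta_k$ for every $k$, that is, at most $d=s_{\max}-1$. The first $d+1$ columns are thus dependent, and $s(V)\le s_{\max}$.

If the first $d$ columns are independent, then $s(V)=s_{\max}$ and each later column is a combination of them. This gives the required basis. The entries of $M(I+W)$ are polynomials in $W$, and $\ker M(U)$ depends only on $UV^0$. So it remains to find one triangular $U$ for which the first $d$ columns are independent, and we may assume $d\ge1$.

Since $\eta_k\ge d+1-k$, we can choose successively distinct pairs $r_d,\dots,r_1\in\Hh$ with $\ell(r_k)\ge k$. We shall construct $X=U^{-1}TU$, depending on $t$, so that the rows of $M(U)$ satisfy the hypotheses of Lemma \ref{dom}. Put $K=N+1$.

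\emph{Nonsplit rows.} Let $X_0$ have the entry $t^{\omega(a,b)}$ at each nonsplit pair $a<b$ and zeros elsewhere, where
\[
\omega(a,b)=\sum_{a<c<b}(Kb+c).
\]
This matrix preserves each $E_i$, and within $E_i$ its superdiagonal entries equal $1$. It is conjugate to $T$ by a triangular matrix: if $e_b$ is the last basis vector of $E_i$, send $X_0^ke_b$ to $T^ke_b$.

Let $(h,g)$ be nonsplit and $1\le k\le g-h$. The entry $(X_0^k)_{h,g}$ is a sum of powers of $t$, one for each chain $h=c_0<\dots<c_k=g$. A chain omits $g-h-k$ integers of $[h,g]$. Each omitted $c$ contributes $Kb+c$ to the exponent, where $b$ is the next element of the chain. The largest exponent is attained only by the chain $h,h+1,\dots,h+k-1,g$, and it equals $\sum_{c=h+k}^{g-1}(Kg+c)$. Thus \eqref{slope} holds with
\begin{equation}\label{th1}
\theta_{(h,g)}=Kg+h<K^2.
\end{equation}
These numbers are distinct, so $X=X_0$ works when $\alpha$ is not special. Note also that all exponents occurring in the powers of $X_0$ lie in $[0,K^3)$.

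\emph{Split rows.} Write the split pairs as $(\alpha-1-i,\alpha+j)$, where $0\le i<\alpha$ and $0\le j\le N-\alpha$. Their lengths are $\max\{i,j\}$. Let $Y$ have the entry $t^{y(i,j)}$ at each split pair and zeros elsewhere, where
\[
y(i,j)=2K^3(i+j)+Kij-\binom{i+1}2-\binom{j+1}2+\frac j2.
\]
Take $X=(I+Y)^{-1}X_0(I+Y)$. Then $X^k=X_0^k+X_0^kY-YX_0^k$, so the nonsplit rows are unchanged. Direct computation gives
\begin{align}
y(i,j)-y(i-1,j)&=2K^3+Kj-i>K^3,\label{y1}\\
y(i,j)-y(i,j-1)&=2K^3+Ki-j+\tfrac12>K^3,\label{y2}\\
y(i-k,j)-y(i,j-k)&=k\big((K+1)(i-j)+\tfrac12\big).\label{y3}
\end{align}
By \eqref{y1}, the entry of $X_0^kY$ at $(\alpha-1-i,\alpha+j)$ is asymptotic to $t^{y(i-k,j)}$ if $k\le i$, and it is zero if $k>i$. By \eqref{y2}, the entry of $YX_0^k$ is asymptotic to $t^{y(i,j-k)}$ if $k\le j$, and it is zero if $k>j$. By \eqref{y3}, the first dominates when $i\ge j$ and the second when $i<j$. Hence \eqref{slope} holds for this row, with
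\[
\theta=\begin{cases}2K^3+Kj-i,&i\ge j,\\ 2K^3+Ki-j+\frac12,&i<j.\end{cases}
\]
Since $0\le i,j<K$, these numbers are distinct from each other and from those in \eqref{th1}. Lemma \ref{dom}, applied to the rows $r_1,\dots,r_d$, completes the proof.
\end{proof}

\section{Families with a prescribed recurrence relation}

Constant terms and constant factors of $Q$ play no role, so in this section
\begin{equation}\label{Q}
Q(x)=x^u+\sigma_{u+1}x^{u+1}+\dots+\sigma_dx^d,\qquad u\ge1.
\end{equation}
Join $l-u$ to $l$ whenever $(l-u,l)$ is a nonsplit pair. This divides $\{0,\dots,N\}$ into arithmetic progressions, which we call \emph{strings}. Condition (A1) says that $G$ meets each string in a lower segment, or equivalently that $T^uV^0\subset V^0$.

For the largest element $l$ of each string, choose any polynomial
\[
f_l=e_l+\text{terms of lower degree}
\]
lying in the same $E_i$ as $e_l$. Define the remaining $f_l$ by descending along the strings:
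\begin{equation}\label{desc}
f_{l-u}=\frac{Q(T)f_l}{(\alpha-l)_u}.
\end{equation}
The operator $U_f:e_l\mapsto f_l$ is triangular with unit diagonal and preserves $E_1$ and $E_2$. If $l$ is the least element of a string, then $T^ue_l=0$ and $Q(T)f_l=0$. Together with \eqref{desc} this gives
\begin{equation}\label{conj}
Q(T)U_f=U_fT^u.
\end{equation}
Let $(V_1^0,V_2^0,0)$ be the triple of $V^0$, and write $V^\psi$ for the space with triple $(V_1^0,V_2^0,\psi)$. If $\alpha$ is not special, then $\psi=0$ is the only choice.

\begin{theorem}\label{class}
Let $Q$ be as in \eqref{Q}.
\begin{enumerate}
\item There are spaces $V\in\Cg$ with $Q\in\A(V)$ if and only if $u$ satisfies \textup{(A1)}. They are exactly the spaces $U_fV^\psi$, where $U_f$ is as above and $\psi:V_2^0\to E_1/V_1^0$ satisfies $T^u\psi=\psi T^u$.
\item If one of them is admissible, then $u$ is allowed. If $u$ is allowed and $Q$ is real, then one of them is real and admissible.
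\end{enumerate}
\end{theorem}

For the second part we need to control condition \eqref{adm}.

\begin{lemma}\label{admis}
Let $V\in\Cg$ have the triple $(V_1,V_2,\phi)$. If $V$ is admissible, then $\phi$ is injective or surjective. Conversely, if $V$ is real and $\phi$ is injective or surjective, there is a real admissible $V'\in\Cg$ with $\A(V')=\A(V)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection of $E$ on $E_1$ along $E_2$. The map $\phi$ is injective, or surjective, exactly when $\pi:V\to E_1$ is. For nonspecial $\alpha$ the first assertion is trivial. For special $\alpha$, $E_2$ consists of the elements of $E$ that vanish at $-1,\dots,-\alpha$, so $\pi$ can be identified with evaluation at these points. The condition $\Omega(0)\ne0$ says that evaluation at $-1,\dots,-m$ is bijective on $V$. Hence $\pi|_V$ is injective if $\alpha\ge m$ and surjective if $\alpha\le m$.

For the converse, let $D_c$ be multiplication by $c$ on $E_1$ and the identity on $E_2$. For $c\ne0$ the operator $e^{tT}D_c$ is triangular and commutes with $T$, so $V_{c,t}=e^{tT}D_cV$ lies in $\Cg$ and has the same algebra as $V$. In the Grassmannian of $E$ we have
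\[
\lim_{c\to\infty}D_cV=\pi V\oplus(V\cap E_2).
\]

Next, for any $p$-dimensional subspace $Z$ of $E_i$, the space $e^{tT}Z$ tends, as $t\to\infty$, to the span of the first $p$ basis vectors of $E_i$. Indeed, after rescaling the basis, $T|_{E_i}$ is $d/dz$ acting on polynomials in $z$, and $e^{tT}$ is translation. If $Z$ has a basis $\varphi_a$ with distinct degrees $d_a$, the Pl\"ucker coordinates of $e^{tT}Z$ are $\det(\varphi_a^{(k_b)}(t)/k_b!)$, $k_1<\dots<k_p$. They have degree at most $\sum d_a-\sum k_b$, with equality for the Wronskian, which therefore dominates.

As $\pi|_V$ is injective or surjective, it follows that
\[
\lim_{t\to\infty}\lim_{c\to\infty}V_{c,t}=\spn\{e_0,\dots,e_{m-1}\}.
\]
On this space, evaluation at any $m$ distinct points is bijective. Consequently, for each $n\ge0$, the Casoratian at $n$ of the polynomials $e^{tT}D_cR_g$, where $(R_g)$ is a basis of $V$, is a nonzero polynomial in $(c,t)$. Some real $(c,t)$ with $c\ne0$ avoids the zeros of these countably many polynomials.
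\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
(1) If (A1) holds, then $Q\in\A(U_fV^\psi)$ by \eqref{triple} and \eqref{conj}. Conversely, let $Q\in\A(V)$, so that $Q(T)$ preserves $V_1$ and $V_2$. If $g\in G$ and $(g-u,g)$ is a nonsplit pair, then $Q(T)$ takes an element of degree $g$ to one of degree $g-u$. So $g-u\in G$, which is (A1).

In each string that meets $G$, take the largest $g\in G$ and choose $f_g$ in $V_1$ or $V_2$ with leading term $e_g$. The operator $Q(T)$ maps $\{f\in E_i:\deg f\le l\}$ onto $\{f\in E_i:\deg f\le l-u\}$ whenever $e_l\in E_i$. We can therefore choose the polynomial at the top of the string so that \eqref{desc} produces this $f_g$. In the other strings we choose it arbitrarily. Then $U_fV_i^0=V_i$ for $i=1,2$, so $U_f^{-1}V=V^\psi$ for some $\psi$. This space is invariant under $T^u$ by \eqref{conj}, and hence $T^u\psi=\psi T^u$.

(2) Assume (A1). The map $\phi$ in the triple of $U_fV^\psi$ is injective, or surjective, exactly when $\psi$ is. For nonspecial $\alpha$ we conclude at once from Lemma \ref{admis}. For special $\alpha$, the strings show that $\mu_p$ and $\nu_p$ count the Jordan blocks of size at least $p$ of $T^u$ on $E_1/V_1^0$ and on $V_2^0$, respectively. By \eqref{jordan}, an injective $\psi$ forces $\nu_p\le\mu_p$ for all $p$, and a surjective one forces $\mu_p\le\nu_p$ for all $p$. Conversely, under either set of inequalities, pairing the Jordan blocks in order of decreasing size gives a real $\psi$ that commutes with $T^u$ and is injective or surjective. Now take real $f_l$ and apply Lemma \ref{admis}.
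\end{proof}

\begin{remark}
Since $0\notin G$, the integer $u=1$ is allowed only when $\alpha$ is special and $G=\{\alpha,\dots,\alpha+m-1\}$. This is the Krall--Laguerre case of \cite[Theorem 5.5]{DI}. For nonspecial $\alpha$, Theorem \ref{class} shows that a family has a five-term recurrence relation if and only if $G=\{1,3,\dots,2m-1\}$ and $V=\spn\{R,T^2R,\dots,T^{2m-2}R\}$ for some $R$ of degree $2m-1$.

Again for nonspecial $\alpha$, all the families with data $(\alpha,G)$ have $\A(q)=\RR+x^{N+1}\RR[x]$ if and only if each of $1,\dots,N$ is a hook length. This includes the segments treated in \cite[Corollary 4.4]{DI}.
\end{remark}

When $G$ varies, the algebras are as general as they can be.

\begin{corollary}
Suppose that $\alpha$ is not a positive integer. The algebras $\A(q)$ of the Laguerre type families with parameter $\alpha$ are exactly the proper unital subalgebras of $\RR[x]$ that contain $x^k\RR[x]$ for some $k$.
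\end{corollary}

\begin{proof}
Each $\A(q)$ is of this kind, since $T^{N+1}=0$ on $E$ and $u=1$ is not allowed. Given such a subalgebra $A$, let $N\ge1$ be least with $x^{N+1}\RR[x]\subset A$. Let $\langle Q,f\rangle$ be the coefficient of $e_0$ in $Q(T)f$. By \eqref{Te}, this is a perfect pairing between $\CC[x]/(x^{N+1})$ and $E$. The annihilator $V$ of $A$ is real. It contains no nonzero constant because $1\in A$, and it contains an element of degree $N$ because $x^N\notin A$. So $V\in\Cg$ for some $G$ with $\max G=N$. For real $Q$, the condition $Q(T)V\subset V$ is equivalent to $QA\subset A$, that is, to $Q\in A$. Lemma \ref{admis} provides the family.
\end{proof}

\section{The intermediate values}

Fix $d$ with $s_{\min}\le d\le s_{\max}$, and put
\[
\A_d(V)=\{Q\in\A(V):Q(0)=0,\ \deg Q\le d\}.
\]
This is the kernel of the first $d$ columns of $M(U)$, so its dimension is upper semicontinuous in $V$. Theorem \ref{class} gives families having a recurrence relation with eigenvalue of degree $d$. The difficulty is to exclude shorter ones, and for this we prove the following result.

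\begin{theorem}\label{one}
There is an admissible, possibly complex, $V\in\Cg$ with $\dim\A_d(V)=1$.
\end{theorem}

We need two lemmas. The first is the reason for working over $\CC$.

\begin{lemma}\label{eig}
Let $p\ge1$ and let $\Phi$ be a holomorphic map from a neighbourhood of $0\in\CC^p$ to $\CC^p$, with $\Phi(0)=0$. Then there are arbitrarily small $z\ne0$ with $\Phi(z)\in\CC z$.
\end{lemma}

\begin{proof}
Otherwise there is a closed ball in which $0$ is the only zero of $\Phi_\lambda(z)=\Phi(z)-\lambda z$, for every $\lambda\in\CC$. The degree of $\Phi_\lambda/|\Phi_\lambda|$ on the boundary sphere is then independent of $\lambda$. For an isolated zero of a holomorphic map, this degree equals the dimension of the ring of holomorphic germs modulo the components of the map \cite[Chapter 5, \S2]{GH}. So it equals $1$ if and only if $\Phi'(0)-\lambda I$ is invertible. This holds for some $\lambda$ and fails for others, a contradiction.
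\end{proof}

\begin{lemma}\label{comm}
Let $u\ge1$, and assume that $\alpha$ is nonspecial or that $u>\min\{\alpha-1,N-\alpha\}$. Let $\Sigma$ consist of the nonsplit pairs of length greater than $u$ and the split pairs of length at least $u$. Let $S$ be conjugate to $T^u$ by a triangular matrix. Then the commutators $[S,Z]$, with $Z$ strictly upper triangular, are exactly the matrices supported on $\Sigma$.
\end{lemma}

\begin{proof}
If $(a,b)\in\Sigma$, $a'\le a$ and $b'\ge b$, then $(a',b')\in\Sigma$. So the space of matrices supported on $\Sigma$ is stable under triangular conjugation, and we may take $S=T^u$. Put $\tau_l=(\alpha-l)_u$. Omitting terms with an index out of range, we have
\[
[T^u,Z]_{a,b}=\tau_{a+u}Z_{a+u,b}-\tau_bZ_{a,b-u}.
\]

For nonsplit $(a,b)$ this vanishes if $b-a\le u$. If $b-a>u$, it involves only nonsplit entries of $Z$, and $\tau_{a+u}\ne0$. We can prescribe all these values by solving for $Z_{a+u,b}$, by induction on $b$.

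For split $(a,b)$, the first term is present exactly when $a+u<\alpha$, and the second exactly when $b-u\ge\alpha$. Both involve split entries of $Z$. At least one is present if and only if $\ell(a,b)\ge u$. By hypothesis, one of the two kinds of term never occurs, so these values can also be prescribed freely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By Theorem \ref{class} with $Q=x^{s_{\min}}$, there are admissible spaces with $\A_d(V)\ne0$. Among them choose $V$ so that $r=\dim\A_d(V)$ is least. Subject to this, choose it so that the smallest order of vanishing $u$ at $0$ of an element of $\A_d(V)$ is least. By semicontinuity and the openness of admissibility, every $V'$ close to $V$ satisfies
\begin{equation}\label{rigid}
\A_d(V')=0,\qquad\text{or}\qquad\dim\A_d(V')=r\ \text{ and }\ \A_d(V')\subset x^u\CC[x].
\end{equation}
Suppose that $r\ge2$. Take a basis $F_1,\dots,F_r$ of $\A_d(V)$ such that $F_1$ has the form \eqref{Q} and $x^{u+1}$ divides $F_2$. We derive a contradiction in two cases.

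\medskip
\emph{Case 1: $\alpha$ is nonspecial, or $u>\min\{\alpha-1,N-\alpha\}$.}
Write $V=UV^0$ with $U$ triangular. For small strictly upper triangular $Z$, put
\[
U_Z=U(I+Z),\qquad V_Z=U_ZV^0,\qquad X_Z=U_Z^{-1}TU_Z.
\]
Define a linear map
\[
\Lambda_Z:\spn\{x^u,\dots,x^d\}\to\CC^{\eta_u},\qquad
\Lambda_ZQ=\big(Q(X_Z)_{h,g}\big)_{(h,g)\in\Hh,\ \ell(h,g)\ge u}.
\]
By Lemma \ref{mat} and \eqref{rigid}, its kernel is $\A_d(V_Z)$.

The differential of $Z\mapsto F_1(X_Z)$ at $0$ is $Z\mapsto[S,Z]$, where $S=U^{-1}F_1(T)U$. By \eqref{conj}, $S$ is conjugate to $T^u$ by a triangular matrix. Since $u$ satisfies (A1), every pair in $\Hh$ of length at least $u$ belongs to $\Sigma$. Lemma \ref{comm} then shows that $Z\mapsto\Lambda_ZF_1$ is a submersion at $0$.

Let $\mathcal K$ be a complement of $\A_d(V)$ in $\spn\{x^u,\dots,x^d\}$, and let $C$ be a complement of $\Lambda_0\mathcal K$ in $\CC^{\eta_u}$. Then
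\[
p=\dim C=\eta_u-(d-u+1-r)\ge s_{\max}-d+r-1\ge1.
\]
For small $Z$, the map $\Lambda_Z$ is injective on $\mathcal K$ and $\CC^{\eta_u}=\Lambda_Z\mathcal K\oplus C$. Let $b_i(Z)$ be the component of $\Lambda_ZF_i$ in $C$. The maps $b_i$ are holomorphic and vanish at $0$, and $b_1$ is a submersion there. Moreover, $\ker\Lambda_Z$ is isomorphic to the space of linear relations among $b_1(Z),\dots,b_r(Z)$. By \eqref{rigid}, these vectors are either independent or all zero.

Restrict to a $p$-dimensional submanifold through $0$ on which $z=b_1$ is a coordinate system, and write $b_2=\Phi(z)$. Lemma \ref{eig} gives points arbitrarily close to $0$ at which $b_1\ne0$ and $b_2\in\CC b_1$. This is a contradiction.

\medskip
\emph{Case 2: $\alpha$ is special and $u\le\min\{\alpha-1,N-\alpha\}$.}
Let $(V_1,V_2,\phi)$ be the triple of $V$ and put $\bar E=E_1/V_1$. Let $\B$ be the algebra of the operators $Q(T)$ on $E$ that preserve $V_1$ and $V_2$. It contains $S_1=F_1(T)$ and $S_2=F_2(T)$, and both commute with $\phi$. For a space $Z$ on which $S_2$ acts, write $\kappa(Z)$ for the number of its Jordan blocks. Set $\kappa_1=\kappa(\bar E)$ and $\kappa_2=\kappa(V_2)$. We compare two spaces of linear maps from $V_2$ to $\bar E$:
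\[
\Y=\{\psi:S_2\psi=0,\ \psi S_2=0\},\qquad \Nn=\{[B,\phi]:B\in\B\}.
\]
As $S_2[B,\phi]=[S_2B,\phi]$, the operator $S_2$ acts on $\Nn$ by left multiplication. We shall prove the incompatible inequalities
\begin{equation}\label{chain}
\max\{\kappa_1,\kappa_2\}\le\dim\,[S_1,\Y]\le\kappa(\Nn)<\kappa(\B)\le\max\{\kappa_1,\kappa_2\}.
\end{equation}

For the first, regard $\Y$ as the space of all linear maps from $V_2/S_2V_2$ to $\ker S_2|_{\bar E}$. It has dimension $\kappa_1\kappa_2$. The nilpotent operator $S_1$ is nonzero on both of these spaces. Indeed, if $f\in V_2$ has degree $N$, then $S_1f$ has degree $N-u\ge\alpha$, which exceeds the degrees in $S_2V_2$. Also $e_u\in E_1$, $S_2e_u=0$, and $S_1e_u=(\alpha-u)_ue_0\notin V_1$. A map in $\Y$ that commutes with $S_1$ is determined by its values on a complement of the image of $S_1$ in $V_2/S_2V_2$. Such maps therefore form a space of dimension at most $\kappa_1(\kappa_2-1)$. By transposition, this dimension is also at most $(\kappa_1-1)\kappa_2$. The first inequality follows.

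For the second, take $\psi\in\Y$ and let $V(\epsilon)$ have the triple $(V_1,V_2,\phi+\epsilon\psi)$. Then $F_2\in\A_d(V(\epsilon))$, so by \eqref{rigid} these kernels have constant dimension $r$ for small $\epsilon$. Hence there is a holomorphic family $Q_\epsilon\in\A_d(V(\epsilon))$ with $Q_0=F_1$. By \eqref{triple}, $Q_\epsilon(T)\in\B$ and $[Q_\epsilon(T),\phi+\epsilon\psi]=0$. Differentiating at $\epsilon=0$ gives $[S_1,\psi]\in\Nn$. Since $S_2[S_1,\psi]=0$, the space $[S_1,\Y]$ lies in the kernel of $S_2$ on $\Nn$, whose dimension is $\kappa(\Nn)$.

For the third, the map $B\mapsto[B,\phi]$ induces a surjection $\B/S_2\B\to\Nn/S_2\Nn$. It kills the class of the identity, which is nonzero because $S_2$ is nilpotent.

For the last, suppose first that $\dim E_2\ge\dim E_1$, and take $f\in V_2$ of degree $N$. Then $B\mapsto Bf$ embeds $\B$ in $V_2$. If instead $\dim E_1>\dim E_2$, take a linear functional $\lambda$ on $\bar E$ with $\lambda(e_0)\ne0$. Then $B\mapsto\lambda\circ B$ embeds $\B$ in $\bar E^*$, because $\lambda(Q(T)e_k)\ne0$ whenever $Q$ vanishes at $0$ to order exactly $k<\alpha$. Both embeddings commute with the action of $S_2$, so \eqref{jordan} gives $\kappa(\B)\le\max\{\kappa_1,\kappa_2\}$.

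Thus \eqref{chain} holds, which is absurd. We conclude that $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{alg} we may work with real admissible spaces $V$. Part (3) is Theorem \ref{class}(2). In particular such spaces exist, so they form the complement of countably many proper algebraic subsets of $\RR^{\Hh}$. Part (2) and the bound $s(q)\le s_{\max}$ follow from Theorem \ref{upper}. The bound $s(q)\ge s_{\min}$ follows from part (3).

It remains to realize a given $d$ with $s_{\min}\le d\le s_{\max}$. Take $V$ as in Theorem \ref{one}, and let $\A_d(V)$ be spanned by a polynomial of the form \eqref{Q}. By Theorem \ref{class}, $V$ is one of the spaces $U_fV^\psi$. With $u$ and $d$ fixed, these spaces are parametrized by $\sigma_{u+1},\dots,\sigma_d$, by the free coefficients of the $f_l$, and by $\psi$. The parameters range over a complex vector space defined over $\RR$. Lifting $\psi$ to a map into $\spn\{e_h\in E_1:h\notin G\}$, we can write $U_fV^\psi=UV^0$, where $U$ is triangular with unit diagonal and its entries are real polynomials in the parameters. The entries of $M(U)$, and the numbers $\Omega(n)$ for the basis $(Ue_g)_{g\in G}$, are then polynomials in the parameters as well.

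If the generator of $\A_d(V)$ has degree less than $d$, change $\sigma_d$ slightly and keep the other parameters. The new space is admissible, and by semicontinuity its $\A_d$ is still one-dimensional, now spanned by a polynomial of degree $d$. So in either case there is a value of the parameters at which all the $\Omega(n)$, $n\ge0$, are nonzero, together with some minor of size $d-1$ of the first $d-1$ columns of $M(U)$. (For $d=1$ the minor is understood to be $1$.)

Countably many nonzero polynomials are simultaneously nonzero at some real point. At such a point we obtain a real admissible space $V'$. It has $s(V')\le d$ by construction, and $s(V')\ge d$ by Lemma \ref{mat}.
\end{proof}

\end{document}
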